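# Insensitive edge solitons at arbitrary intensity in a non-Hermitian topological lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Edge solitons of the nonreciprocal Su-Schrieffer-Heeger chain with Kerr nonlinearity have an energy shift that, to first order in the intensity, is exponentially small in the lattice size $N$. We prove this insensitivity without perturbation theory, at every intensity outside a discrete set, and obtain its exact rate and prefactor. The exceptional intensities form an infinite cascade of resonances. We derive their normal form and show that the families born from successive lower-band modes each become insensitive. We also prove that the solitons are spectrally stable below an intensity independent of $N$, and unstable on part of every zero-energy plateau. Finally, for almost every detuning of the last site, insensitivity extends to intensities proportional to $N$, the largest possible order.

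---

Topological lattices confine waves to their boundaries at an energy fixed by symmetry. In the Su-Schrieffer-Heeger (SSH) chain, sublattice symmetry pins the edge mode at $E=0$. An on-site Kerr term breaks this symmetry, so edge solitons drift through the gap and typically lose stability [1,2]. Pinning can be restored by specially designed nonlinearities [3,4]. Nonreciprocal couplings offer another means of control, since the skin effect [5,6] can carry the topological mode to the opposite edge [7].

Many Manda and Achilleos [8] discovered that nonreciprocity can protect the energy even from a Kerr term. By first-order perturbation theory, they showed that $\partial E/\partial I$ at zero intensity $I$ decays exponentially with the lattice size in one parameter region. At finite intensity their evidence is numerical. It shows stable solitons, persistence of $E\approx0$, and a cascade of exchanges between families, whose mechanism they left open. Their later study of breathers [9] also combines a leading-order expansion with numerics. Does the protection hold to all orders, and how far does it extend?

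Here we prove that, throughout the same region and at every intensity outside a discrete set, there is an edge soliton with

$$|E|\le C(I)\,\theta_N,\qquad \theta_N=\max\left(r_Lr_R,\;r_R^{-2}\right)^N .\tag{1}$$

The numbers $r_{R,L}$ are the localization ratios of the topological mode, and $\theta_N$ carries an extra factor $N$ when the two rates coincide. We then treat stability, the cascade, and extensive intensities. We read the lattice equation as a map with an attracting fixed point, a viewpoint used for nonlinear skin modes in Refs. [10,11]. Our results come from controlling the direction along which orbits approach that point. Proofs are in the Supplemental Material.

The model of Ref. [8] is

$$
\begin{aligned}
Eu_{A,n}&=p\,u_{B,n-1}+s\,u_{B,n}+\sigma|u_{A,n}|^2u_{A,n},\\
Eu_{B,n}&=s\,u_{A,n}+q\,u_{A,n+1}+\sigma|u_{B,n}|^2u_{B,n},
\end{aligned}\tag{2}
$$

with positive couplings $s$, $p=t+\gamma$ and $q=t-\gamma$. It has $M=2N-1$ sites, with $u_{B,0}=u_{B,N}=0$, and $I=\sum|u|^2$. We take $\sigma=1$; the case $\sigma=-1$ follows by reversing the signs of $E$ and $u_B$. The ratios are $r_R=-s/q$ and $r_L=-s/p$. We work in region (II) of Ref. [8], $q<s<\tilde t\equiv\sqrt{pq}$. Equivalently,

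$$0<b<a<1,\qquad a=q/s,\quad b=s/p,\quad \kappa\equiv b/a=r_Lr_R .$$

Number the sites $j=1,\dots,M$ from the right. The imaginary gauge transformation [5,6] $\phi_j=(p/q)^{\lfloor j/2\rfloor/2}u_j$ gives $(J+V)\phi=E\phi$. Here $V=\mathrm{diag}(|u_j|^2)$, and $J$ is symmetric and tridiagonal with zero diagonal and couplings $\tilde t,s,\dots,\tilde t,s$.

The eigenvalues of $J+V$ are real and simple. We list them increasingly as $\varepsilon_l(V)$, $|l|\le N-1$. The linear energies $\varepsilon_l=\varepsilon_l(0)$ are $0$ and $\pm|s+\tilde te^{i\pi j/N}|$, $1\le j<N$, so the bands start at $\pm\Delta$, with $\Delta=\tilde t-s$.

Each nonzero solution therefore has an *index* $l$, defined by $E=\varepsilon_l(V)$, which is constant along continuous families. The solution is real up to a phase, which we fix by $x\equiv u_{A,N}>0$. Evaluating Eq. (2) at the largest amplitude gives

$$\max_j u_j^2\le |E|+p+s .\tag{3}$$

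Set $z_m=(X_m,Y_m)=(-1)^m(u_{A,N-m},u_{B,N-m})$. Equation (2) becomes the map $z_{m+1}=f_E(z_m)$,

$$
Y_{m+1}=bY_m+\frac{(X_m^2-E)X_m}{p},\qquad
X_{m+1}=aX_m-\frac{(Y_{m+1}^2-E)Y_{m+1}}{s},\tag{4}
$$

with $z_0=(x,0)$ and $Y_N=0$. Summing the first equation turns the condition $Y_N=0$ into the exact identity

$$E\sum_{m=0}^{N-1}b^{-m}X_m=\sum_{m=0}^{N-1}b^{-m}X_m^3 .\tag{5}$$

At $E=0$ the origin attracts, with slow rate $a$ along $X$ and fast rate $b$ along $Y$. Let $\mathcal B$ be the open set of $x>0$ whose $E=0$ orbit tends to the origin. On these orbits, which do not involve $N$, define

$$K(x)=\lim_{m\to\infty}a^{-m}X_m,\qquad W(x)=\sum_{m\ge0}b^{-m}X_m^3,\qquad I_\infty(x)=\sum_{m\ge0}(X_m^2+Y_m^2).\tag{6}$$

The series $W$ converges if $b>a^3$ or $K(x)=0$, the only cases in which we use it.

We call the zeros of $K$ in $\mathcal B$ *resonances*, and their intensities $I_\infty$ *resonant*. The intervals that make up the rest of $\mathcal B$ are *plateaus*. On a plateau, $k(x)$ denotes the number of sign changes of the sequence $X_m$.

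**Theorem 1 (energy).**

(a) *Let $x$ range over a compact subinterval of a plateau. There is $\delta>0$ such that, for all large $N$, exactly one solution has edge amplitude $x$ and $|E|\le\delta$. Its index is $-k(x)$, its profile converges in $\ell^2$ to the $E=0$ orbit, and its energy is*

$$
E_N(x)=\begin{cases}
\dfrac{a-b}{b}\,\kappa^N\left[\dfrac{W(x)}{K(x)}+o(1)\right], & b>a^3,\\[3mm]
\dfrac{a-b}{b}\,N\kappa^N\left[K(x)^2+o(1)\right], & b=a^3,\\[3mm]
\dfrac{a-b}{a^3-b}\,a^{2N}\left[K(x)^2+o(1)\right], & b<a^3 .
\end{cases}\tag{7}
$$

*These formulas hold uniformly and can be differentiated in $x$.*

(b) *Every bounded interval contains finitely many resonant intensities. For each nonresonant $I>0$ and all large $N$, there is a solution of intensity exactly $I$ that satisfies Eq. (1). Every solution of that intensity either satisfies Eq. (1) or has $|E|\ge\delta(I)>0$.*

It follows that $\partial E/\partial I=O(\theta_N)$ on every plateau, wherever $I_\infty'\ne0$. As $x\to0$, Eq. (7) reduces to the large-$N$ limit of the first-order formula of Ref. [8]. For $t=1$ and $s=\gamma=0.6$, the exponent is $\ln(16/9)\approx0.58$, close to the value $0.6$ reported there. The rate $(r_Lr_R)^N$ quoted in Ref. [8] applies when $r_Lr_R^3>1$. For $r_Lr_R^3<1$ the decay is slower.

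The mechanism is geometric. Whatever the nonlinearity does near the right edge, a typical orbit ends up aligned with the slow direction. In region (II) that direction has $Y=0$, so the left boundary condition is almost met at $E=0$.

We turn to stability. The dynamics is obtained by replacing $E$ with $i\partial_\tau$ in Eq. (2). The squared frequencies $\lambda^2$ of small perturbations are the eigenvalues of $L_-L_+$, where

$$L_-=J+V-E,\qquad L_+=J+3V-E .\tag{8}$$

Near $E=0$ the two bands produce overlapping frequencies of opposite Krein signature, with spacings as small as $N^{-2}$. Such overlaps commonly cause finite-size instabilities [2,12], so one might expect the stable range to shrink as $N$ grows. It does not.

**Theorem 2 (stability).**

(a) *There are $x_0>0$ and $N_0$ such that, for all $N\ge N_0$ and $0<x\le x_0$, the soliton born from the topological mode is spectrally stable. More precisely, $L_-L_+$ has a simple zero eigenvalue and $2N-2$ distinct positive ones. This range includes all intensities up to $x_0^2$.*

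(b) *If $K(x)K'(x)<0$, the soliton of Theorem 1 is exponentially unstable for all large $N$. Every plateau contains an interval of such $x$.*

Stability in (a) is a consequence of insensitivity. The Kerr potential raises every bulk level by more than it raises $E$, and this detunes the pairs that would otherwise collide. Part (b) is a criterion of Vakhitov-Kolokolov type [13] for the conserved norm $\sum|\phi_j|^2$.

At a resonance the orbit arrives along the fast direction, and the protection fails. This produces the cascade.

**Theorem 3 (cascade).**

(a) *There are infinitely many resonances. The integer $k$ is constant on each plateau, changes by at most one across a resonance, and takes every value $0,1,2,\dots$. For some constants $\rho,C_1>0$,*

$$\rho^2k\le I_\infty\le C_1(k+1).\tag{9}$$

(b) *Let $K(x)\simeq c_1(x-x_*)^d$ at a resonance, with $c_1\neq0$. Put $x=x_*+\kappa^{N/(2d)}y$ and $E=\kappa^{N/2}e$. The rescaled boundary condition converges, locally uniformly in $(y,e)$, to*

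$$e\,(c_1y^d+c_2e)=g,\qquad g=\frac{a-b}{b}\,W(x_*)\ne0,\tag{10}$$

*where $c_2$ is a real constant.*

(c) *Fix $k\ge1$ and any small margin. For all large $N$, the connected family born from the linear mode $l=-k$ contains the solitons of an entire plateau with $k(x)=k$, apart from that margin at its ends.*

At a simple resonance, Eq. (10) is a hyperbola. It describes an avoided crossing of width $(r_Lr_R)^{N/2}$, in which two families of consecutive indices exchange the plateau. This is the pattern observed in Ref. [8].

Finally, we let the intensity grow with the lattice. By Eq. (3), no solution of bounded energy can have $I\gg N$. To reach this limit we allow a detuning $h$ of the last site, adding $hu_{A,N}$ to the right side of its equation.

**Theorem 4 (extensive intensity).** *There are $c,\omega>0$ such that the following holds for all large $N$. For every $h\in[-1,1]$ outside a set of measure at most $e^{-\omega N}$, every $I\in(0,cN]$ outside a set of measure at most $e^{-\omega N}$ is the intensity of a solution with $|E|\le e^{-\omega N}$.*

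An exponentially small detuning therefore suffices. By the Borel-Cantelli lemma, almost every fixed $h$ works for all large $N$.

In summary, the insensitivity of nonreciprocal edge solitons holds to all orders in the nonlinearity. A single function $K$ locates the plateaus, the resonances between them, and an unstable part of each plateau. We have not shown that all resonances are simple, or that $h=0$ itself is admissible in Theorem 4; Theorems 1–3 concern $h=0$ and need neither fact. Nonlinear stability and the extension to the breathers of Ref. [9] remain open.

---

# Supplemental Material

Constants $C,c'>0$ are independent of $N$ and $m$ and may change between lines. We fix $\vartheta$ with $\max(\kappa,a^2)<\vartheta<1$.

## S1. Orbits near the origin

The linear part of $f_E$ is

$$\begin{pmatrix}a-E^2/(ps)&E/p\\-E/p&b\end{pmatrix}.$$

For small complex $E$, its eigenvalues $\alpha=a+O(E^2)$ and $\beta=b+O(E^2)$ are analytic. It is diagonalized by

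$$X=\xi-\eta\zeta,\qquad Y=\zeta-\eta\xi,\qquad \eta=\frac{E}{p(\alpha-b)}.$$

Then $\xi_{m+1}=\alpha\xi_m+R_1(z_m)$ and $\zeta_{m+1}=\beta\zeta_m+R_2(z_m)$, with $|R_i(z)|\le C|z|^3$ on bounded sets. We use the norm $|z|=\max(|\xi|,|\zeta|)$. The limit below is Koenigs' classical construction.

**Lemma S1.** *Suppose the $f_0$-orbit of $\bar z$ tends to the origin. For $(z_0,E)$ in a complex neighborhood of $(\bar z,0)$, the limit $\mathcal K=\lim\alpha^{-m}\xi_m$ exists and is analytic, and*

$$|\alpha^{-m}\xi_m-\mathcal K|+|\alpha^{-m}\zeta_m|\le C\vartheta^m,\tag{S1}$$

$$|z_m|\le C\left(|\mathcal K||\alpha|^m+|\beta|^m\right).\tag{S2}$$

*Proof.* All nearby orbits enter a small contracting ball at a common time, so $\sum|z_m|^2$ is uniformly bounded. The inequality

$$|z_{m+1}|\le|\alpha||z_m|(1+C|z_m|^2)\tag{S3}$$

then gives $|z_m|\le C|\alpha|^m$. Hence $\alpha^{-m}\xi_m$ converges uniformly, and

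$$\xi_m=\mathcal K\alpha^m-\sum_{j\ge m}\alpha^{m-1-j}R_1(z_j),\qquad
\zeta_m=\beta^m\zeta_0+\sum_{j<m}\beta^{m-1-j}R_2(z_j).\tag{S4}$$

This proves (S1).

Now suppose $|z_m|\le C(|\mathcal K||\alpha|^m+r^m)$ with $|\beta|\le r\le|\alpha|$, which is true for $r=|\alpha|$. Substitution in (S4) gives the same bound with $r$ replaced by $\max(|\beta|,r^2)$. Finitely many repetitions give (S2). ∎

We write $\mathcal K(x,E)$ when $z_0=(x,0)$, so that $K(x)=\mathcal K(x,0)$. We write $\hat K(z_0)$ when $E=0$ and $z_0$ is arbitrary. By construction,

$$\hat K\circ f_0=a\hat K,\qquad \hat K(z)=X+O(|z|^3).\tag{S5}$$

*Compactness.* The set $\mathcal B$ is bounded, since Eq. (3) also holds for decaying orbits. By Lemma S1, $K$ and $I_\infty$ are analytic on $\mathcal B\cup\{0\}$. A square-summable orbit tends to the origin, so Fatou's lemma shows that the sets $\{x\ge0:I_\infty\le\Lambda\}$ are compact subsets of $\mathcal B\cup\{0\}$. Thus $I_\infty$ diverges at every nonzero boundary point of $\mathcal B$.

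Fatou's lemma and (S1) also give the following.

**(C)** *If solutions of bounded intensity have $N\to\infty$, $E\to0$ and $x\to\bar x$, then $\bar x\in\mathcal B\cup\{0\}$ and their intensities tend to $I_\infty(\bar x)$.*

*Resonances are isolated.* We use the following theorem [14]. Let an automorphism of $\mathbb C^2$ have a fixed point with eigenvalues $|\lambda_1|>\max(1,|\lambda_2|)$. Then there is a unique local invariant analytic curve tangent to the first eigenvector, and the union of its iterates is parametrized by an entire immersion $\Phi:\mathbb C\to\mathbb C^2$.

Apply this to the polynomial automorphism $f_0^{-1}$, with $\Phi(0)=0$ and $\Phi'(0)=(0,1)$. By (S5), the local curve is $\{\hat K=0\}$. If $K$ vanished on an interval, that interval of the axis $Y=0$ would lie in $\Phi(\mathbb C)$. The second component of $\Phi$ would then have uncountably many zeros and vanish identically, a contradiction.

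Since also $K(x)=x+O(x^3)$, each set $\{I_\infty\le\Lambda\}$ contains finitely many resonances.

## S2. Counting nodes: proof of Theorem 3(a)

In this section $E=0$, and zeros are omitted when counting sign changes.

*Local constancy.* If $X_m=0$, then $Y_m\ne0$, $qX_{m-1}=Y_m^3$ and $sX_{m+1}=-b^3Y_m^3$. A zero therefore lies between entries of opposite signs. Near a point with $K\ne0$, all sufficiently late $X_m$ have the sign of $K$. Hence $k$ is finite and constant on each plateau.

*Upper bound.* By Eq. (3), all amplitudes are at most $R=\sqrt{p+s}$. Split the sequence $X_m$ into $k+1$ runs of constant weak sign. On a run with $X_m\ge0$ that starts at $m_1$, Eq. (4) gives $Y_m\ge-Rb^{m-m_1}$, and so

$$X_{m+1}\le aX_m+R^3b^{3(m+1-m_1)}/s .$$

The sum of $X_m$ over the run is thus bounded independently of its length. Negative runs are symmetric, so $\sum|X_m|\le C(k+1)$. Equation (4) also gives $(p-s)\sum|Y_m|\le R^2\sum|X_m|$. This proves the upper bound in Eq. (9). The same proof applies to zero-energy solutions of a finite chain.

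*Lower bound.* Choose $\rho$ so small that $b'=b+\rho^2/p$ satisfies $a-b'^3\rho^2/s\ge b'$. If $X>0$, $Y\le X$ and $X^2+Y^2\le\rho^2$, the next point obeys $Y'\le b'X\le X'$. Inside the disk of radius $\rho$, the map therefore preserves both the cone $\{X\ne0,\ Y/X\le1\}$ and the sign of $X$ on it.

The orbit starts in this cone. It is also in the cone just after each sign change, because $Y_{m+1}^3=qX_m-sX_{m+1}$. Each of the first $k$ runs must then contain a point outside the disk, and $I_\infty\ge\rho^2k$.

*The cascade is infinite.* The same argument shows that an orbit staying in the disk changes sign at most once. Near a resonance $x_*$, choose $m_0$ such that $X_{m_0}(x_*)\ne0$ and all nearby orbits stay in the disk from $m_0$ on. The count up to $m_0$ is locally constant, so $k$ changes by at most one across $x_*$. If $K$ changes sign, $k$ changes by exactly one, since $\operatorname{sgn}K=(-1)^k$.

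On the component of $\mathcal B$ adjacent to $0$, $I_\infty$ runs from $0$ to $\infty$. By Eq. (9), $k$ starts at zero and is unbounded. It therefore takes every value, and there are infinitely many resonances. ∎

Since $I_\infty$ is bounded on a plateau, each end of a plateau is a resonance or $0$.

*Relation to the index.* By Sturm's theorem [15], a solution of index $l$ has $N-1-l$ sign changes in $u_j$. Consider two consecutive $A$ sites and the $B$ site between them.

- If $X_mX_{m+1}>0$, the $A$ amplitudes have opposite signs, which gives one sign change.
- If $X_mX_{m+1}<0$, they have the same sign. Equation (2) gives $u_B$ the opposite sign whenever $u_B^2>E$, which holds at $E=0$. There are two sign changes.
- If $X_m=0$, the relations above and $Y_{m+1}=bY_m$ give three sign changes over the two adjacent cells.

A zero-energy solution with $k$ sign changes in $X_m$ thus has index $-k$.

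## S3. Energy: proof of Theorem 1

(a) Work in a complex neighborhood of the interval, with $|E|\le\delta$, on which $\mathcal K$ is bounded away from zero. For large $N$, the condition $Y_N=0$ reads

$$E=p(\alpha-b)\,\zeta_N/\xi_N .\tag{S6}$$

By (S1), the right side is analytic and $O(\vartheta^N)$. Rouché's theorem gives exactly one root $E_N(x)=O(\vartheta^N)$. It is analytic in $x$, and real for real $x$ by uniqueness.

At this root $(\alpha/a)^m=1+O(N\vartheta^{2N})$ for $m\le N$. Hence

$$a^{-m}X_m=K(x)+O(\vartheta^m),\qquad a^{-m}Y_m=O(\vartheta^m)\qquad(m\le N).\tag{S7}$$

Each fixed $z_m$ also converges to its $E=0$ value, which gives convergence in $\ell^2$.

By (S7), the sum on the left of Eq. (5) is

$$\frac{b}{a-b}\,\kappa^{-N}[K+o(1)].$$

The sum on the right is

$$W+o(1),\qquad N[K^3+o(1)],\qquad \frac{b}{a^3-b}\left(\frac{a^3}{b}\right)^N[K^3+o(1)]$$

for $b>a^3$, $b=a^3$ and $b<a^3$, respectively. Their quotient is Eq. (7). Convergence is uniform in a complex neighborhood, so derivatives converge too.

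The index is constant on the interval. To compute it, choose $x$ at which none of the nonzero polynomials $X_m(x,0)$ vanishes. For large $N$, the signs of $X_m$ at $E_N$ agree with those at $E=0$, and $u_B^2>E_N$ at the finitely many sign changes. The count of Sec. S2 gives the index $-k(x)$.

(b) Finiteness was shown in Sec. S1. On the first component of $\mathcal B$, the analytic function $I_\infty-I$ changes sign at some point. That point lies in a plateau because $I$ is nonresonant. Part (a) and the intermediate value theorem give a solution of intensity exactly $I$.

By (C), for small $\delta$ and large $N$, every solution with this intensity and $|E|<\delta$ has $x$ close to the compact set $\{I_\infty=I\}$. This set contains no resonance, so part (a) applies. ∎

*The limit $x\to0$.* The functions $\xi_m$, $\zeta_m$ and $\mathcal K$ are odd and analytic in $x$. By the Schwarz lemma, (S1) survives division by $x$, and $K/x\to1$. The proof of (a) therefore holds uniformly in a disk around $x=0$, and Eq. (7) holds after division by $x^2$. For small $x_0$ and large $N$ we obtain a family of index $0$ with

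$$0<E_N(x)\le Cx^2\theta_N,\qquad V_{jj}\le Cx^2a^j\qquad(0<x\le x_0).\tag{S8}$$

## S4. Linear stability: proof of Theorem 2

(a) We first bound the shifts of the bulk levels, then count real frequencies. For energies in the bands, the two-site transfer matrix of $J$ has bounded entries, determinant one, and trace in $[-2,2]$. Solutions of the recurrence with bounded initial data thus grow at most like $Cj$, uniformly up to the band edges.

*Lower bound on the shifts.* Each $\varepsilon_l$ with $l\ne0$ is at least $c'N^{-2}$ from the band edges. Let $\Pi_1$ be the projector on site $1$. For $0\le v\le c'N^{-2}$, the level $\varepsilon_l(v\Pi_1)$ stays in its band. Its normalized eigenvector obeys $|\psi_j|\le Cj|\psi_1|$, so its derivative in $v$ is $\psi_1^2\ge c'N^{-3}$. Since $V\ge x^2\Pi_1$, (S8) gives, for large $N$,

$$\varepsilon_l(V)-\varepsilon_l\ge c'x^2N^{-5}>E_N(x).\tag{S9}$$

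*Upper bound on the shifts.* Let $G(\mu)=(J-\mu)^{-1}$. The function $G_{11}$ is odd and has one zero between consecutive eigenvalues. For $2\le l\le N-1$, let $\mu_l$ be its zero in $(\varepsilon_{l-1},\varepsilon_l)$.

At $\mu=\pm\mu_l$, the first column of $G$ solves the recurrence with initial data $(0,1/\tilde t)$, so $|G_{1j}|\le Cj$. Column $j$ solves the first $j-1$ rows of the homogeneous equation. Therefore $|G_{ij}|\le Ci|G_{1j}|\le Cij$ for $i\le j$, and for all $i,j$ by symmetry. The Hilbert-Schmidt norm gives

$$\|V^{1/2}GV^{1/2}\|\le C\sum_j j^2V_{jj}\le Cx^2 .$$

Choose $x_0$ so that this is below $1/3$ and $3\|V\|<\Delta/2$. Then $J+vV\mp\mu_l$ is invertible for $0\le v\le3$, so no level crosses $\pm\mu_l$.

Set $\mu_1=\Delta/2$ and $\mu_N=\varepsilon_{N-1}+\Delta/2$. Let $\nu_l^\pm$ be the ordered eigenvalues of $L_\pm$. Combining the last paragraph with (S9) and $E_N>0$, we have $0=\nu_0^-\le\nu_0^+<\mu_1$ and, for $l\ge1$,

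$$\varepsilon_l<\nu_l^-\le\nu_l^+<\mu_{l+1},\qquad
-\varepsilon_l<\nu_{-l}^-\le\nu_{-l}^+<-\mu_l .\tag{S10}$$

*Counting frequencies.* We follow the inertia of a symmetric pencil, in the spirit of Ref. [16]. Put

$$Q(\lambda)=\begin{pmatrix}L_+&-\lambda\\-\lambda&L_-\end{pmatrix},\qquad
Q_\pm(\lambda)=\begin{pmatrix}L_\pm&-\lambda\\-\lambda&L_\pm\end{pmatrix}.$$

Then $Q_-\le Q\le Q_+$ and $\det Q=\det(L_-L_+-\lambda^2)$. The eigenvalues of $Q_\pm$ are the numbers $\nu_l^\pm+\lambda$ and $\nu_l^\pm-\lambda$.

By (S10), both $Q_\pm$ are nonsingular at the points

$$\mu_1<\varepsilon_1<\mu_2<\dots<\varepsilon_{N-1}<\mu_N .$$

Both have $M$ negative eigenvalues at each $\mu_l$, and $M-1$ at each $\varepsilon_l$. By the min-max principle, the same holds for $Q$.

Thus $\det Q$ changes sign in each of these $M-1$ intervals, and $L_-L_+$ has $M-1$ distinct positive eigenvalues. The remaining eigenvalue is zero, since $L_-\phi=0$. ∎

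(b) Let $D=\operatorname{tr}\operatorname{adj}(L_-L_+)$, where adj is the adjugate. This is the product of the $M-1$ eigenvalues left after one zero is removed. The matrix is real, so $D<0$ forces a negative eigenvalue, and hence exponential growth.

For arbitrary $(x,E)$, the vector generated by Eq. (4) satisfies

$$(J+V-E)\phi=-F\,\mathbf e_M,$$

where $\mathbf e_M$ is the last basis vector and $F$ is a positive constant times $(-1)^NY_N$. Differentiating,

$$L_+\phi_x=-F_x\mathbf e_M,\qquad L_+\phi_E=\phi-F_E\mathbf e_M .$$

Since $M$ is odd, the $(1,M)$ entry of $\operatorname{adj}L_\pm$ is the product $T>0$ of the couplings of $J$. Both $\operatorname{adj}(L_+)\mathbf e_M$ and $\phi_x$ are annihilated by the first $M-1$ rows of $L_+$. Comparing first entries gives $\operatorname{adj}(L_+)\mathbf e_M=T\phi_x$, and then $\det L_+=-TF_x$.

Along the family, $F_x+F_EE_N'=0$. Hence

$$\operatorname{adj}(L_+)\phi=T(F_E\phi_x-F_x\phi_E)=TF_E\,\frac{d\phi}{dx}.$$

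The kernel of $L_-$ is spanned by $\phi$, so $\operatorname{adj}L_-=T\phi\phi^{\mathsf T}/(\phi_1\phi_M)$. With $P=\phi^{\mathsf T}\phi$,

$$D=\frac{T^2F_E}{2x\,\phi_M}\,\frac{dP}{dx}.$$

By (S1), $\alpha^{-N}Y_N\to-\eta\mathcal K$ together with its derivatives. At the solution this gives $a^{-N}\partial_EY_N\to-K/[p(a-b)]$. Since $\phi_M$ has the sign of $(-1)^{N-1}K$, we find $F_E/\phi_M>0$.

Finally, $P=\sum_{m<N}(ab)^{-m}(X_m^2+Y_m^2)$. By (S7), $\kappa^NP\to K^2\kappa/(1-\kappa)$, again with derivatives. So $D<0$ for large $N$ wherever $KK'<0$. Each plateau contains such an interval, because $K^2$ is positive on it and vanishes at its right end. ∎

## S5. Resonances: proof of Theorem 3(b,c)

(b) At a resonance, (S2) gives $|z_m|\le Cb^m$. Then $b^{-m}X_m\to0$ by (S4), and $b^{-m}Y_m\to W/s$ by Eq. (4). The orbit never vanishes, because $f_0$ is invertible, and $|z_{m+1}|\ge b|z_m|(1-C|z_m|^2)$ for large $m$. So $b^{-m}|z_m|$ stays away from zero, and $W(x_*)\ne0$.

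For real $(x,E)$ near $(x_*,0)$, insert (S2) in (S4). For any fixed $m_0$,

$$\xi_N=\mathcal K\alpha^N+O\left(|\mathcal K|^3\alpha^{3N}+\beta^{3N}\right),$$

$$\zeta_N=\beta^N\left[\beta^{-m_0}\zeta_{m_0}+O(\beta^{2m_0})\right]+O\left(|\mathcal K|^3\alpha^N\vartheta^N\right).$$

The bracket is arbitrarily close to $W(x_*)/s$ if $m_0$ is large and the neighborhood is small. The boundary condition $\eta\xi_N=\zeta_N$ therefore becomes

$$E\,\mathcal K=(\beta/\alpha)^N(g+\epsilon)+O\left(\vartheta^N|\mathcal K|^3\right),\tag{S11}$$

where $\epsilon\to0$ as $N\to\infty$ and $(x,E)\to(x_*,0)$.

In the scaled variables, $\mathcal K=\kappa^{N/2}[c_1y^d+c_2e+o(1)]$ with $c_2=\partial_E\mathcal K(x_*,0)$. Also $(\beta/\alpha)^N=\kappa^N[1+o(1)]$. Dividing (S11) by $\kappa^N$ gives Eq. (10). ∎

(c) Choose a nonresonant $\Lambda>C_1(k+1)$, and let $S=\{x\ge0:I_\infty\le\Lambda\}$. Surround its finitely many resonances by disjoint intervals lying within the given margin.

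Take these intervals and $\delta<\Delta$ small enough that two properties hold for $|E|\le\delta$ and large $N$. On the intervals, (S11) holds with $|\epsilon|<|g|/2$. On the rest of $S$, $\mathcal K\ne0$ for $x>0$ and Theorem 1(a) applies. Nonzero solutions with $x\in S$ and $|E|\le\delta$ then satisfy:

1. $\mathcal K\ne0$.
2. If $|E|=\delta$, then $x$ lies in the interval around some resonance, and $E\mathcal K$ has the sign of its $g$.

Rabinowitz's theorem [17] states that the continuum bifurcating from a simple eigenvalue is unbounded or meets another eigenvalue. The index excludes the second possibility for the continuum born at $\varepsilon_{-k}<-\delta$. On it $E\ge\varepsilon_{-k}$, so Eq. (3) shows that $E$ is unbounded above.

The continuum is semialgebraic, hence path connected. It therefore contains a path of nonzero solutions of index $-k$ from $E=-\delta$ to $E=\delta$ within $|E|\le\delta$. By the symmetry $u\to-u$, we may take $x>0$ on it.

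Where the path has $E=0$, Sec. S2 gives $I\le C_1(k+1)$. By (C), that point has $x\in S$ for large $N$. The path cannot leave $S$. Indeed, at a positive boundary point $I_\infty=\Lambda$, so $k(x)>k$, and the only solution there with $|E|\le\delta$ has the wrong index.

By property 1, $\mathcal K$ has one sign along the path. By property 2, its ends lie near resonances with opposite signs of $g$, which must be distinct. The path thus crosses a whole plateau between them. There it coincides with the unique solution of Theorem 1(a), and its index gives $k(x)=k$. ∎

## S6. Extensive intensities: proof of Theorem 4

The detuning only changes the initial point, to $z_0=(x,hx/s)$. The auxiliary value $Y_0$ is not counted in the intensity, and Eq. (3) holds with $1$ added on the right.

Put $\Lambda=cN+1$ and $\chi=\vartheta^{N/4}$. We write $\Gamma$ for factors of the form $e^{C\Lambda}$, with $C$ independent of $c$ and $N$. Finitely many occur. We choose $c$ so small that each is at most $\chi^{-1/8}$ for large $N$.

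*Uniform estimates.* Take $(x,h)$ with $I_\infty\le\Lambda$. Its orbit is bounded by Eq. (3), and (S3) gives $|z_m|\le\Gamma a^m$. Let $d_m$ be its distance to the orbit with complex data $(x',E)$. While $d_m\le1$,

$$d_{m+1}\le\left[a+C(|z_m|^2+d_m^2+|E|)\right]d_m+C|E||z_m| .$$

On a polydisk of radius $1/\Gamma$ around $(x,0)$, induction gives

$$d_m\le\Gamma\left(\tfrac{1+a}{2}\right)^m(|x'-x|+|E|).$$

These orbits are bounded and have $\sum|z_m|^2\le C\Lambda$. The proof of (S1) therefore applies on the polydisk, with $C$ replaced by $\Gamma$. By Cauchy's estimate, $\mathcal K$ and the finite sum $I_N(x',E)$ defining the intensity are $\Gamma$-Lipschitz on the polydisk of half the radius.

*Good points.* Call $(x,h)$ good if $|\hat K(z_0)|\ge\chi$, and bad otherwise. Around a good point, $|\mathcal K|\ge\chi/2$ on a polydisk of radius $\chi/\Gamma$. There the right side of (S6) is at most $\Gamma\chi^3$.

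Rouché's theorem and Cauchy's estimate give a unique root with $|E_N|\le\Gamma\chi^3$, and $|\partial_xE_N|\le1$ on the half-size disk. At fixed $h$, $E_N$ is thus 1-Lipschitz on the good set. For nearby points this follows from the derivative bound, and for distant points from the bound on $|E_N|$.

*Bad points are rare.* Every orbit with $I_\infty\le\Lambda$ lies in a fixed small square around the origin at time $m_1=\lceil C\Lambda\rceil$. By (S5), bad orbits are then in the part of the square where $|\hat K|<\chi$, whose area is at most $C\chi$.

The map $f_0$ is bijective with constant Jacobian $ab$. The bad initial points therefore have area at most $C(ab)^{-m_1}\chi\le\Gamma\chi$. Since $dX\,dY=(x/s)\,dx\,dh$, treating $x<\chi^{1/2}$ separately shows that the bad pairs $(x,h)$ have area at most $\Gamma\chi^{1/2}$.

By Markov's inequality, outside a set of $h$ of measure $\Gamma\chi^{1/4}\le\chi^{1/8}$, the bad values of $x$ have measure at most $\chi^{1/4}$.

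*Covering the intensities.* Fix such an $h$. Let $x_\Lambda$ be the first point where $I_\infty=\Lambda$; it exists by the compactness argument of Sec. S1. Extend $E_N$ from the closed good set to a 1-Lipschitz function $\bar E$ on $[0,x_\Lambda]$ with the same bound.

The function $x\mapsto I_N(x,\bar E(x))$ is $\Gamma$-Lipschitz and vanishes at $0$. At $x_\Lambda$ it is at least

$$\Lambda-\Gamma a^{2N}-\Gamma\chi^3\ge cN .$$

It therefore takes every value in $(0,cN]$. The values taken at bad points have measure at most $\Gamma\chi^{1/4}\le\chi^{1/8}$. Every other value is the intensity of an exact solution with $|E|\le\Gamma\chi^3$. The theorem follows with $e^{-\omega N}=\chi^{1/8}$. ∎
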